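**AN EXPONENTIAL GAIN FROM THE SMILE INPUT IN LEARNING SHORT-OPTION PRICES**

Claude

*Autonomous unpublished manuscript*

We prove that the pricing network of Raberto *et al.*$^{1}$ can be exponentially smaller, at equal accuracy, than the perceptron of Hutchinson *et al.*$^{2}$ on which it was modelled. Both have one hidden layer. The older network reads the moneyness $F/E$ and the time to maturity $T$. The newer one also reads $|F-E|/T$, an input introduced to describe the smile and tested empirically. We find the exact order of the best error attainable with two inputs. With the third input, we give an explicit learning rule whose error decays like a stretched exponential, uniformly up to expiry.

Among earlier guarantees, Gonon and Schwab$^{3}$ approximate Lévy option prices to accuracy $\varepsilon$ by deep networks of size polylogarithmic in $1/\varepsilon$, at a fixed positive maturity. The space-time bounds of Hornung *et al.*$^{4}$ for diffusions are polynomial in $1/\varepsilon$. The obstacle is the singularity at $F=E$, $T=0$, where Bansal *et al.*$^{5}$ observe the error of a random-feature pricer to concentrate. Marcati *et al.*$^{6}$ and Opschoor and Schwab$^{7}$ resolve point singularities at exponential rates, with depth growing with the accuracy. The exponential rates of De Ryck *et al.*$^{8}$ for one hidden layer require analyticity up to the boundary. For arbitrary activations, the closest work is by Oskolkov$^{9}$, on radial and harmonic functions in a disc, and by Maiorov$^{10}$, on the worst case over a Sobolev ball. To our knowledge, neither an exact rate for a price surface nor a polylogarithmic width bound up to expiry with one hidden layer was known.

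We measure prices in units of the strike $E$ and set interest rates to zero. The inputs and the output are
$$x=F/E-1,\qquad T,\qquad y=|x|/T,\qquad u(x,T)=C/E,$$
where $F$ is the underlying price and $C$ the call price. Errors are measured on $Q=[-\frac12,\frac12]\times(0,1]$, which has unit area. A *two-input network of width $n$* is any sum of ridge functions
$$g(x,T)=\sum_{j=1}^n g_j(a_jx+b_jT),\qquad g_j\in L^2_{\rm loc}(\mathbb R).\tag{1}$$
This includes projection pursuit, and perceptrons with any of the usual activations and unrestricted weights. A *three-input logistic network* is a constant plus a linear combination of neurons $\sigma(w_0+w_1x+w_2T+w_3y)$, where $\sigma(t)=1/(1+e^{-t})$.

The prices to be learned are expected payoffs under a Lévy process $L$, with $\mathbb E e^{i\xi L_T}=e^{-T\psi(\xi)}$. We allow the additive model, as in Bouchaud and Potters$^{11}$, and the exponential model:
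$$u=\mathbb E(x+L_T)_+,\qquad \mathbb EL_T=0,\qquad \Psi(\xi)=\psi(\xi);$$
$$u=\mathbb E\big((1+x)e^{L_T}-1\big)_+,\qquad \mathbb Ee^{L_T}=1,\qquad \Psi(\xi)=\psi(\xi-i/2).$$
We assume that, for large $|\xi|$, the function $\Psi$ extends holomorphically to a sector around the positive axis, in which
$$\Psi(\xi)/\xi^\alpha\to\kappa\quad(|\xi|\to\infty),\qquad \operatorname{Re}\kappa>0,\quad 1\le\alpha\le2.\tag{2}$$
Conditions of this type are used by Boyarchenko and Levendorskiĭ$^{12}$. Condition (2) covers the stable fractional diffusions of Gorenflo *et al.*$^{13}$ with $\alpha>1$, and exponentially truncated Lévy flights with $1<\alpha<2$. It also covers the normal inverse Gaussian model ($\alpha=1$) and the Black–Scholes, Merton and Kou models ($\alpha=2$). The constants $c>0$ and those implied by $\lesssim$ depend only on the model.

The two networks compare as follows.

**Theorem 1 (two inputs).** *With the infimum over all networks (1) of width $n$,*
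$$n^{-(3+\alpha)}\lesssim\inf_g\|u-g\|_{L^2(Q)}\lesssim n^{-(3+\alpha)}.$$
*The lower bound persists if the maturities $T<cn^{-2\alpha}$ are removed from $Q$.*

**Theorem 2 (three inputs).** *For each integer $m\ge3$ there are*

- *a three-input logistic hidden layer of $O(m^4)$ neurons, whose weight vectors have $O(m^2)$ distinct directions,*
- *a learning set of $O(m^4)$ points in $[-\frac34,\frac34]\times(0,2]$, and*
- *an explicit affine rule that turns the labels into output weights,*

*all independent of the model, with the following property. If each label is within $\delta\le1$ of the true price, the resulting network $\mathcal N$ satisfies*
$$\sup_Q|u-\mathcal N|\lesssim e^{-cm}+\delta\log^2m .$$
*All weights and biases are at most $e^{O(m)}$ in modulus.*

Thus a root-mean-square error $\varepsilon$ requires width at least of order $\varepsilon^{-1/(3+\alpha)}$ with two inputs, whatever the activation and the training method. The optimal error is of order $n^{-5}$ for Black–Scholes, and among stable laws it decays more slowly as the tails get fatter. With the smile input, uniform error $\varepsilon$ needs only $O(\log^4(1/\varepsilon))$ logistic neurons and training prices, with weights polynomial in $1/\varepsilon$. If the profiles are free, as in (1), parallel neurons can be merged and $O(\log^2(1/\varepsilon))$ units suffice.

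The reason is geometric. In the $(x,T)$ plane the singularity lies in the middle of a flat edge, where ridge sums cannot concentrate. In the $(T,y)$ plane the domain lies in a quadrant, and decaying exponentials resolve every scale in both coordinates.

These results are asymptotic, and their constants are large. They do not certify the four-neuron fit of Ref. 1, and they say nothing about gradient descent. We do not claim that the powers of $\log(1/\varepsilon)$ are optimal. The upper bound in Theorem 1 uses free profiles, so two-input logistic networks may be slower still. The proofs follow.

**A common representation.** The identities
$$z_+=\frac z2+\frac1\pi\int_0^\infty\frac{1-\cos\xi z}{\xi^2}\,d\xi,\qquad (e^z-1)_+=e^z-\frac{e^{z/2}}\pi\int_0^\infty\frac{\cos\xi z}{\xi^2+1/4}\,d\xi,$$
the second of which underlies the formula of Lewis$^{14}$, give for any $\xi_0\ge1$
$$u=u_0(x,T)-\frac{A(x)}\pi\operatorname{Re}J(k(x),T),\qquad J(k,T)=\int_{\xi_0}^\infty e^{i\xi k-T\Psi(\xi)}a(\xi)\,d\xi.\tag{3}$$
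In the additive model $(A,k,a)=(1,\,x,\,\xi^{-2})$. In the exponential model $(A,k,a)=(\sqrt{1+x},\,\log(1+x),\,(\xi^2+\frac14)^{-1})$.

The function $u_0$ is holomorphic for $|x|<1$, $T\in\mathbb C$. This needs comment only in the additive case, where $u_0$ contains
$$\int_0^{\xi_0}\big[1-e^{-T\operatorname{Re}\psi}\cos(\xi x-T\operatorname{Im}\psi)\big]\xi^{-2}d\xi .$$
Since $\mathbb E|L_1|<\infty$, we have $\psi(\xi)=O(\xi)$ at zero, so the bracket is $O(\operatorname{Re}\psi+\xi^2)$ for bounded complex $(x,T)$. Finiteness of $u(0,1)$ shows that $\xi^{-2}\operatorname{Re}\psi$ is integrable at zero. The integral therefore converges locally uniformly.

By (2), we can fix $\theta>0$ small and $\xi_0$ large so that
$$|\xi|^\alpha\lesssim|\Psi(\xi)|\lesssim|\xi|^\alpha,\quad|\arg\Psi(\xi)|\le\tfrac\pi2-\theta\qquad(|\xi|\ge\xi_0,\ |\arg\xi|\le\theta).\tag{4}$$

Choose $\omega\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\omega(2^{-j}\xi)=1$ for $\xi>0$, and $\chi\in C_c^\infty(-\frac34,\frac34)$ equal to 1 on $[-\frac12,\frac12]$. For dyadic $R\ge2\xi_0$ put
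$$b_R(z,s)=-\frac{(\chi A)(z/R)}\pi\operatorname{Re}\int e^{i\eta Rk(z/R)-sR^{-\alpha}\Psi(R\eta)}R^2a(R\eta)\,\omega(\eta)\,d\eta .$$
After these frequency bands are removed from (3), the remainder is smooth near $\overline Q$. Let $b_1$ be a compactly supported smooth extension of it, and let the other $b_R$ vanish. Then
$$u(x,T)=\sum_{R=1,2,4,\dots}R^{-1}b_R(Rx,R^\alpha T)\quad\text{on }Q.\tag{5}$$

On $\mathbb R\times[0,\infty)$, *every derivative of $b_R$ decays faster than any power of $1+|z|+s$, uniformly in $R$.* Indeed, by (4) and Cauchy's estimates, $R^{-\alpha}\Psi(R\eta)$ has bounded derivatives on $[\frac12,2]$ and real part at least $c$. On the support of $\chi(z/R)$, the function $Rk(z/R)$ has modulus at least $c|z|$ and bounded derivatives of each positive order. Repeated integration by parts in $\eta$ gives the claim.

The rescaling in (5) multiplies $L^2$ norms by $R^{-\beta}$, where
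$$\beta=(3+\alpha)/2\in[2,\tfrac52].$$

The lower bound rests on the next inequality. Annihilating a ridge sum by a product of difference operators is a classical device$^{15}$. Here the factors are chosen to be one-sided contractions, which avoids a loss exponential in $n$.

**Lemma 1.** *Let $D_\rho=[-\rho,\rho]\times[0,\rho]$ with $\rho\ge1$. Every sum $g$ of $n$ ridge functions satisfies*
$$\|g\|_{L^2(D_1)}\le5n\rho^{-1/2}\|g\|_{L^2(D_\rho)}.$$

*Proof.* We may assume $\rho\ge25$. The probability density $\varphi(t)=3(1-t)^2$ on $[0,1]$ has Fourier transform
$$\hat\varphi(\lambda)=6\,(e^{i\lambda}-1-i\lambda+\lambda^2/2)/(i\lambda)^3.$$
Expanding the square gives
$$\frac{\lambda^6}{12}\big(1-|1-\hat\varphi(\lambda)|^2\big)=\frac{\lambda^4}4-\lambda^3\sin\lambda-3\lambda^2\cos\lambda+6\lambda\sin\lambda+6\cos\lambda-6 .$$
The right side equals $\int_0^\lambda t^3(1-\cos t)\,dt\ge0$. Hence $|1-\hat\varphi|\le1$ on $\mathbb R$.

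The $j$th ridge function is constant along some vector $v_j$ with $\|v_j\|_\infty=1$ and nonnegative second coordinate. Put $\ell=(\rho-1)/n$ and
$$M_jh=\int_0^1\varphi(t)\,h(\cdot-\ell tv_j)\,dt .$$
The operators $I-M_j$ commute, and by Plancherel's theorem they are contractions of $L^2(\mathbb R^2)$. If $h$ has compact support, $(I-M_j)h$ is orthogonal to the $j$th ridge function.

Let $P$ denote multiplication by the indicator of $D_1$, and let $f=Pg$. Number the vectors so that those with nonnegative first coordinate are $v_1,\dots,v_{n_+}$. Set $U_j=\prod_{i\le j}(I-M_i)$ and $U_+=U_{n_+}$.

For $j\le n_+$, the function $U_{j-1}f$ is supported in the quadrant $[-1,\infty)\times[0,\infty)$. A point of this quadrant outside $D_1$ cannot enter $D_1$ by moving along $v_j$. Therefore $PM_jU_{j-1}f=PM_jPU_{j-1}f$. Only shifts with $\ell t\le2$ contribute to $PM_jP$, so its norm is at most $6/\ell$. Using $\|U_+f\|\le\|f\|$ and telescoping, we get
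$$\|f-U_+f\|^2\le2\langle f,f-U_+f\rangle=2\sum_{j\le n_+}\langle f,M_jU_{j-1}f\rangle\le\frac{12n_+}\ell\|f\|^2 .$$
By reflection, the product $U_-$ of the remaining factors obeys the same bound with $n-n_+$ in place of $n_+$. Hence
$$\|f-U_+U_-f\|\le\|f-U_+f\|+\|f-U_-f\|\le(24n/\ell)^{1/2}\|f\|.$$
Now $U_+U_-f$ is supported in $D_\rho$ and orthogonal to $g$. It follows that
$$\|f\|^2=\langle g,f-U_+U_-f\rangle\le n\Big(\frac{24}{\rho-1}\Big)^{1/2}\|g\|_{L^2(D_\rho)}\|f\|,$$
and $24/(\rho-1)\le25/\rho$. ∎

**Proof of the lower bound in Theorem 1.** Let $R\ge8$ be real, let $h=R^{-\alpha}$, and let $\Delta_h$ be the forward difference in $T$ with step $h$. Define
$$(W_Rf)(z,s)=R\,(\Delta_h^3f)\big(z/R,(s+1)h\big),\qquad(z,s)\in D_{R/2}.$$
This operator maps sums of $n$ ridge functions to sums of $n$ ridge functions. Since $(R/2+4)h\le1$,
$$\|W_Rf\|_{L^2(D_{R/2})}\le8R^\beta\|f\|_{L^2(Q\cap\{T\ge h\})}.\tag{6}$$
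Apply $W_R$ to each term of (5), and use the uniform bounds on $b_{R'}$ and $\partial_s^3b_{R'}$. Because $0<\beta<3\alpha$,
$$\|W_Ru\|_{L^2(D_{R/2})}\lesssim\sum_{R'\ \rm dyadic}(R/R')^\beta\min\{1,(R'/R)^{3\alpha}\}\lesssim1 .$$
Call this bound $c_1$.

Next substitute $\xi=R\eta$ in (3). The term $u_0$ contributes $O(Rh^3)\to0$ to $W_Ru$. By (4), the differenced integrand is $O(\eta^{-2}\min\{1,\eta^{3\alpha}\})$. Dominated convergence gives, pointwise as $R\to\infty$,
$$W_Ru(z,s)\to-\frac1\pi\operatorname{Re}\int_0^\infty e^{i\eta z-(s+1)\kappa\eta^\alpha}\big(e^{-\kappa\eta^\alpha}-1\big)^3\frac{d\eta}{\eta^2}.$$
For each $s\ge0$ the limit is the Fourier transform of a nonzero, exponentially decaying function. It is thus real analytic in $z$ and vanishes on no interval. By Fatou's lemma, $\|W_Ru\|_{L^2(D_1)}\ge c_0>0$ for all large $R$.

Given $g$ of width $n$, put $e=\|W_R(u-g)\|_{L^2(D_{R/2})}$. Lemma 1, applied to $W_Rg$, yields
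$$c_0-e\le5n(2/R)^{1/2}(c_1+e).$$
Take $R=\Lambda n^2$, with a large constant $\Lambda$ such that $5(2/\Lambda)^{1/2}\le\min\{1,c_0/(2c_1)\}$. Then $e\ge c_0/4$. By (6), the error on $Q\cap\{T\ge h\}$ is at least $c_0R^{-\beta}/32$, which is of order $n^{-(3+\alpha)}$. ∎

For the upper bound we use polynomials along oblique lines. These lines end on the edge $T=0$, where polynomials have their finest resolution.

**Lemma 2.** *For $N\ge12$, some sum of $N$ ridge functions approximates $b_R$ in $L^2([-R,R]\times[0,R^\alpha])$ with error $\lesssim(R/N^2)^6$.*

*Proof.* Put $v=s-z$. The rectangle lies in the region $0\le s\le\ell$, where $\ell=R+|v|$. For each $v$, let $p_v$ be the orthogonal projection of $f_v(s)=b_R(s-v,s)$ onto the polynomials of degree less than $N$ in $L^2(0,\ell)$.

If $f$ has orthonormal Legendre coefficients $f_j$ on $[0,\ell]$, then
$$\int_0^\ell[s(\ell-s)]^{12}|f^{(12)}|^2ds=\sum_{j\ge12}\frac{(j+12)!}{(j-12)!}f_j^2 .$$
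Consequently
$$\|f_v-p_v\|_{L^2(0,\ell)}^2\lesssim(R/N^2)^{12}(1+|v|)^{12}\int_0^\infty s^{12}|f_v^{(12)}(s)|^2ds .$$
By the uniform decay of the derivatives of $b_R$, the integral of the right side over $v$ is $\lesssim(R/N^2)^{12}$.

Write $p_v(s)=\sum_{j<N}s^j\phi_j(v)$. Each $\phi_j$ is continuous; let $\Phi_j$ be a $j$-fold primitive of it. Uniformly on compact sets,
$$s^j\phi_j(v)=\lim_{t\to0}t^{-j}\sum_{l=0}^j(-1)^{j-l}\binom jl\Phi_j(v+lts).$$
Together, these expressions involve only the $N$ ridge variables $v+lts$, $0\le l<N$. Take $t$ small enough. ∎

**Proof of the upper bound in Theorem 1.** Fix $r\ge1$ and drop the terms of (5) with $R>r^2$. Approximate the others by Lemma 2, with $N_R=12+\lceil r^{1/2}R^{1/4}\rceil$. The total width is $\sum N_R\lesssim r$. Since $\beta<3$, the error is
$$\lesssim\sum_{R\le r^2}R^{3-\beta}r^{-6}+\sum_{R>r^2}R^{-\beta}\lesssim r^{-2\beta}.$$
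Take $r$ to be a small multiple of $n$. For bounded $n$ the zero network suffices. ∎

We turn to three inputs. Let $V=u-x_+$ be the time value.

**Lemma 3.** *The function $V$ is 1-Lipschitz in $x$, and $|V|\lesssim\sqrt T$ for $|x|\le\frac34$, $T\le2$. For some $\theta_1>0$, each of the functions $V(\pm x,T)$, $x>0$, has a bounded holomorphic extension to*
$$0<|x|<\tfrac34,\qquad0<|T|<2,\qquad|\arg x|<\theta_1,\qquad|\arg T|<\theta_1 .$$

*Proof.* Both $u$ and $x_+$ are nondecreasing and 1-Lipschitz in $x$, so their difference is 1-Lipschitz. Since $V=u(x,T)-u(x,0)$, formulas (3) and (4) give
$$|V|\lesssim T+\int_1^\infty\min\{1,T\xi^2\}\xi^{-2}d\xi\lesssim\sqrt T .$$

For $\pm k>0$ and $T>0$, deform the contour of $J$ into the arc from $\xi_0$ to $\xi_0e^{\pm i\theta}$, followed by the ray $\arg\xi=\pm\theta$. This is allowed because the integrand is $O(|\xi|^{-2})$ in between. Now let $k,T$ be complex, with $|\arg(\pm k)|<\theta$ and $|\arg T|<\theta$. On the ray, (4) still gives $|e^{i\xi k-T\Psi}|\le1$. So $J$ extends holomorphically, and is bounded for bounded $k$.

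Extend $\operatorname{Re}J$ as $\frac12\big(J(k,T)+\overline{J(\bar k,\bar T)}\big)$. The ratio $k(x)/x$ is continuous on $|x|\le\frac34$ and positive for real $x$. Hence $|\arg(\pm k(\pm x))|<\theta$ when $|\arg x|$ is small enough, and (3) gives the extension. ∎

We shall interpolate in $\log T$ and $\log y$ with the sinc–Gauss kernel
$$K(v)=\frac{\sin\pi mv}{\pi mv}\,e^{-mv^2}.$$
Summing the bound $|K(v)|\le\min\{1,(\pi m|v|)^{-1}\}e^{-mv^2}$ gives
$$\sum_{i\in\mathbb Z}|K(v-i/m)|\,e^{2|v-i/m|}\lesssim\log m\qquad(v\in\mathbb R).\tag{7}$$
For fixed $d>0$, the terms with $|v-i/m|>d/2$ contribute $O(e^{-md^2/8}\log m)$, as one sees by splitting off half of the Gaussian exponent. The next estimate is of a known type$^{16}$, and we include the local form that we need.

**Lemma 4.** *Fix $0<d\le1$, and let $m\ge2/d$ and $v\in\mathbb R$. There is a set $I(v)$ of integers, containing those with $|i/m-v|\le d/2$ and only ones with $|i/m-v|\le d$, such that*
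$$\Big|G(v)-\sum_{i\in I(v)}G(i/m)K(v-i/m)\Big|\lesssim e^{-md^2/4}$$
*for every $G$ that is holomorphic near the square $|\operatorname{Re}\zeta-v|\le d$, $|\operatorname{Im}\zeta|\le d$, and bounded by 1 on it.*

*Proof.* Take a rectangle with horizontal sides on $\operatorname{Im}\zeta=\pm d$. Put its vertical sides through points of $(\mathbb Z+\frac12)/m$, on either side of $v$, at distances between $d/2$ and $d$. Let $I(v)$ index the enclosed points $i/m$. If $mv\in\mathbb Z$, the difference is zero. Otherwise the residue theorem identifies it with
$$\frac{\sin\pi mv}{2\pi i}\oint\frac{G(\zeta)\,e^{-m(v-\zeta)^2}}{(\zeta-v)\sin\pi m\zeta}\,d\zeta .$$
On the vertical sides, $|\sin\pi m\zeta|\ge\frac12e^{\pi m|\operatorname{Im}\zeta|}$ and the Gaussian is at most $e^{-md^2/4+m|\operatorname{Im}\zeta|^2}$. On the horizontal sides the corresponding bounds are $\sinh\pi md$ and $e^{md^2}$. The contour has length at most $8d$, and $|\zeta-v|\ge d/2$ on it. ∎

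Next we turn $K$ into a sum of decaying exponentials by discretizing a Laplace integral, a technique used for power functions by Beylkin and Monzón$^{17}$. We need the following standard bound$^{18}$. Suppose a function is holomorphic in $|\operatorname{Im}w|<1$, tends uniformly to zero at infinity, and has $L^1$ norm at most $M$ on each horizontal line. Then the trapezoidal rule of step $h$ on $\mathbb R$ has error at most $2M/(e^{2\pi/h}-1)$.

**Lemma 5.** *Let $\lambda_l=e^{l/(4m)}$. There are real numbers $c_l=O(e^{19m})$ such that*
$$\sup_{s>0}\Big|K(\log s)-\sum_{|l|\le100m^2}c_le^{-\lambda_ls}\Big|\lesssim e^{-6m}.$$

*Proof.* Put $M(\zeta)=\int_{\mathbb R} K(v)e^{\zeta v}dv$. Shifting the contour to $\operatorname{Im}v=\pm3$ and using $3\pi+9<19$ gives
$$|M(\zeta)|\lesssim e^{19m-3|\operatorname{Im}\zeta|}\qquad(|\operatorname{Re}\zeta|\le1).$$
In this strip, Stirling's formula bounds the entire function $1/\Gamma(\zeta)$ by a constant times $(1+|\zeta|)^{3/2}e^{\pi|\operatorname{Im}\zeta|/2}$. Since $3>1+\pi/2$, the function
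$$f(w)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=t}\frac{M(\zeta)}{\Gamma(\zeta)}e^{\zeta w}d\zeta$$
is holomorphic for $|\operatorname{Im}w|\le1$, real on $\mathbb R$, and independent of $t\in[-1,1]$. Taking $t=\pm1$ shows that $|f(w)|\lesssim e^{19m-|\operatorname{Re}w|}$.

With $t=1$, Fubini's theorem and Mellin inversion give
$$\int_{\mathbb R}f(w)e^{-se^w}dw=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1}M(\zeta)s^{-\zeta}d\zeta=K(\log s).$$
For every $s>0$ we have $|e^{-se^w}|\le1$ when $|\operatorname{Im}w|\le1$. The trapezoidal rule with $h=1/(4m)$ therefore has error $O(e^{(19-8\pi)m})=O(e^{-6m})$. Discarding the nodes with $|w|>25m$ costs $O(e^{-6m})$ as well. Take $c_l=hf(lh)$. ∎

**Proof of Theorem 2.** *The learning rule.* Put $T_i=e^{i/m}$ and $x_{ij}=e^{(i+j)/m}$. The learning set consists of the points $(\pm x_{ij},T_i)$ with
$$|i|,|j|\le2m^2,\qquad T_i\le2,\qquad x_{ij}\le\tfrac34 .$$
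Let $V^\pm_{ij}$ be the label at such a point minus its intrinsic value. For $(x,T)\in Q$ set $\bar y=y+e^{-m}$, $v_1=\log T$ and $v_2=\log\bar y$. Summing over the learning set, define
$$\widetilde V(x,T)=\sum_{i,j,\pm}V_{ij}^\pm\,\frac{1\pm x/x_{ij}}2\,K(v_1-i/m)\,K(v_2-j/m).\tag{8}$$

*Its error.* We have $|x|/x_{ij}\le e^{|v_1-i/m|+|v_2-j/m|}$. By (7), label errors change (8) by $O(\delta\log^2m)$. In estimating $\widetilde V-V$ we may therefore assume exact labels.

Suppose first that $T<e^{-m}$. Lemma 3 gives $|V_{ij}^\pm|\lesssim\sqrt T\,e^{|v_1-i/m|}$. By (7), both $V$ and $\widetilde V$ are $O(e^{-m/2}\log^2m)$.

Suppose now that $T\ge e^{-m}$. Then $|v_1|,|v_2|\le m$, and $\bar x=T\bar y$ satisfies $|x|\le\bar x\le|x|+e^{-m}\le0.55$. Keeping $x$ fixed, put
$$G(\zeta_1,\zeta_2)=\sum_\pm V(\pm e^{\zeta_1+\zeta_2},e^{\zeta_1})\,\frac{1\pm xe^{-\zeta_1-\zeta_2}}2 .$$
Let $d=\min\{1/10,\theta_1/3\}$. We may assume $m\ge2/d$, since smaller $m$ only affect the constants. By Lemma 3 and $0.55e^{0.2}<\frac34$, the function $G$ is holomorphic and $O(1)$ on the product of the squares of Lemma 4 centred at $v_1$ and $v_2$.

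All indices in $I(v_1)\times I(v_2)$ occur in (8), with coefficients $G(i/m,j/m)$. Apply Lemma 4 in one variable and then in the other, at the cost of a factor $O(\log m)$ from (7). Bound the remaining terms of (8) by the tail estimate following (7). This gives $|\widetilde V-G(v_1,v_2)|\lesssim e^{-cm}$.

The number $G(v_1,v_2)$ is the value at $x$ of the linear interpolant of $V(\cdot,T)$ between $\pm\bar x$. Both functions are 1-Lipschitz, and they agree at a point within $e^{-m}$ of $x$. So $|G(v_1,v_2)-V(x,T)|\le2e^{-m}$. Altogether,
$$\sup_Q|\widetilde V-V|\lesssim e^{-cm}+\delta\log^2m .$$

*Realization by neurons.* Apply Lemma 5 to the two kernels in (8), with $s=Te^{-i/m}$ and $s=\bar ye^{-j/m}$. There are $O(m^4)$ terms, their coefficients are $O(e^{4m})$, and $|K|\le1$. The total error is therefore $O(m^4e^{-2m})$. Since $\lambda_le^{-i/m}=\lambda_{l-4i}$, the result has the form
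$$\sum_{|p|,|q|\le108m^2}(\mu_{pq}+\nu_{pq}x)\,e^{-\lambda_pT-\lambda_q\bar y},$$
where $\mu_{pq}$ and $\nu_{pq}$ are linear in the $V^\pm_{ij}$ and bounded by $e^{O(m)}$.

Replace the factor $x$ by $(e^{\gamma\lambda_px}-1)/(\gamma\lambda_p)$, which differs from it by at most $\gamma\lambda_p$ when $\gamma\lambda_p\le1$. Every term is now a multiple of $e^t$, where $t\le1$ is affine in $(x,T,y)$. Replace $e^t$ by $e^B\sigma(t-B)$, which differs from it by at most $e^{2-B}$. Choose first $\log(1/\gamma)$, and then $B$, as sufficiently large absolute multiples of $m$. The two replacements then cost $O(e^{-m})$.

This produces $O(m^4)$ neurons. Their weight vectors are $\lambda_p(0,-1,-\lambda_{q-p})$ and $\lambda_p(\gamma,-1,-\lambda_{q-p})$, so only $O(m^2)$ directions occur.

*The intrinsic value.* It remains to add $x_+=(x+|x|)/2$. The term $x$ takes one neuron and a constant, by the same two replacements. For $|x|$, use
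$$\int_{\mathbb R}e^{-w}\tanh^2(e^wx)\,dw=|x|\int_0^\infty t^{-2}\tanh^2t\,dt .$$
The integrand on the left is holomorphic and $O(e^{-|\operatorname{Re}w|})$ for $|\operatorname{Im}w|\le1$, uniformly in $|x|\le\frac12$. The trapezoidal rule of step $1/m$, truncated to $|w|\le m$, has $O(m^2)$ terms and error $O(e^{-m})$. Finally, $\tanh^2t=1-4\sigma'(2t)$, and replacing $\sigma'$ by a difference quotient of step $e^{-3m}$ costs $O(e^{-2m})$ in total. These neurons add a single direction.

Neither the hidden layer nor the rule depends on the model, and all weights are at most $e^{O(m)}$. ∎
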